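\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ijb}{{i\bar\jmath}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\heat}{(\partial_t-\Delta_t)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[A short proof of the Chau--Tam convergence theorem]
{A short proof of the Chau--Tam convergence theorem for the
K\"ahler--Ricci flow on complete non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Tam showed that the K\"ahler--Ricci flow deforms a complete
metric of bounded curvature to a Ricci flat one, given a Sobolev
inequality, at most Euclidean volume growth, and a Ricci potential
decaying faster than quadratically. We give a short proof. A single
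stability estimate for the parabolic Monge--Amp\`ere equation yields both
the $C^0$-bound and the convergence. It follows from one monotone
integral and one ordinary differential inequality. The proof needs no
Moser iteration, no gradient estimate for the Ricci potential, and no
Liouville theorem.
\end{abstract}

\maketitle

{\bf 1.} This note concerns the K\"ahler--Ricci flow
\begin{equation}\label{KRF}
\frac{\p g_\ijb}{\p t}=-R_\ijb,\qquad g(0)=g_0,
\end{equation}
on a complete non-compact K\"ahler manifold $(M^n,g_0)$ whose Ricci tensor
has a smooth potential:
\begin{equation}\label{potential}
(R_0)_\ijb=(f_0)_\ijb .
\end{equation}
On a compact manifold, \eqref{potential} alone makes the flow converge to
a Ricci flat metric. This is Cao's parabolic proof \cite{Cao} of Yau's
theorem \cite{Yau}. Building on the elliptic work of Tian and Yau
\cite{TY}, Chau and Tam \cite{CT1} found a non-compact counterpart:

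\smallskip
{\it If $n\ge3$, and $g_0$ has bounded curvature, a Euclidean Sobolev
inequality and at most Euclidean volume growth, then decay of $f_0$ to
order $2+\e$ forces the flow to exist for all time and to converge to a
complete Ricci flat K\"ahler metric.}
\smallskip

The precise statement is Theorem \ref{main}. Its proof in \cite{CT1} has
three stages. First, the evolving Ricci potential $f$ is bounded in $L^p$
for large $p$, and the exponent is lowered below $n$ by induction. Second,
the K\"ahler potential $u$ is bounded by Moser iteration. Third, the
subsequential limits are identified by a gradient estimate for $f$ and a
Liouville theorem, which rests on the Harnack inequality of Grigor'yan and
Saloff-Coste. The extension to prescribed Ricci forms in \cite{CT2} reuses
this $C^0$-estimate, and we know of no other proof of the theorem. The
recent proof of Cao's theorem by Chow and Liao \cite{CL} passes through a
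diameter bound and applies to compact manifolds.

We replace the three stages by the estimate
\[
\sup_M|u(t)-u(s)|\le C\|f(s)\|_{L^q}^{q/n}\qquad (t\ge s),
\]
where $q$ is slightly less than $n$ and the constant depends on $s$ only
through a lower bound for $g(s)$. Taking $s=0$ bounds $u$. Letting
$s\to\infty$ shows that $u$ converges, and does so uniformly on all of $M$.

The plan of bounding $f$ in $L^q$ and then treating each time slice as an
elliptic equation is that of \cite{CT1}, and so is the test function in
Lemma \ref{Lp}. What shortens that lemma is that the resulting time
derivative is exactly the derivative of a quantity comparable to
$\int|f|^p$, so there is no error term to remove by induction. In Lemma
\ref{stability} we combine the integration by parts of \cite{Yau,TY} with
the truncations of De Giorgi and Stampacchia \cite{Sta}. We use the latter
in the form of a differential inequality, as in \cite[Chapter 2, \S5]{LU},
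with a second exponent to allow for infinite volume. Stability estimates
for the elliptic equation on compact manifolds are due to Ko\l odziej
\cite{Ko}. None of these results is assumed below, nor is the solvability
of any elliptic Monge--Amp\`ere equation. We quote only the three general
facts (F1)--(F3), which hold for every complete initial K\"ahler metric of
bounded curvature.

\vskip .5cm

{\bf 2.} Fix a point $o\in M$. Write $\rho_0$ for the $g_0$-distance from
$o$ and $V_0(r)$ for the volume of $\{\rho_0<r\}$.

\begin{thm}[Chau--Tam]\label{main}
Suppose that $(M^n,g_0)$ is a complete non-compact K\"ahler manifold of
bounded curvature and complex dimension $n\ge3$, and that there are
positive constants $\e,C_1,C_2,C_3$ for which:
\begin{enumerate}
\item[(a)] \eqref{potential} holds with a smooth $f_0$ such that
$|f_0|\le C_1/(1+\rho_0^{2+\e})$;
\item[(b)] every $\phi\in C_0^\infty(M)$ satisfies
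\begin{equation}\label{Sobolev}
\Big(\int_M|\phi|^{\frac{2n}{n-1}}dV_0\Big)^{\frac{n-1}{n}}
\le C_2\int_M|\nabla\phi|_0^2\,dV_0;
\end{equation}
\item[(c)] $V_0(r)\le C_3r^{2n}$ for every $r>0$.
\end{enumerate}
Then \eqref{KRF} has a solution on $M\times[0,\infty)$, and as
$t\to\infty$ it converges in $C^\infty$ on compact sets to a complete
Ricci flat K\"ahler metric.
\end{thm}

Let $\omega_t$ be the K\"ahler form of $g(t)$ and $dV_t=\omega_t^n/n!$. We
use $\Delta_t=g^\ijb\p_i\p_{\bar\jmath}$ and
$\langle\nabla\phi,\nabla\psi\rangle_t=\mathrm{Re}\,(g^\ijb\phi_i\psi_{\bar\jmath})$;
other normalizations only change the constants. The norms $\|\cdot\|_p$
always refer to $dV_0$. Put
\[
K=\sup_M|f_0|,\qquad \kappa=\frac n{n-1},\qquad
\eta_R=\min\{1,(2-\rho_0/R)_+\}.
\]
By approximation, \eqref{Sobolev} holds for compactly supported Lipschitz
functions. Applying it to $\eta_R\phi$ and letting $R\to\infty$ extends it
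to all $\phi\in C^1\cap L^2$.

Here are the general facts that we need.

\begin{enumerate}
\item[(F1)] (Shi \cite{Sh1,Sh2}; see also \cite[Theorem 2.1]{CLT}.) For
some $T\in(0,\infty]$, \eqref{KRF} has a smooth K\"ahler solution on
$M\times[0,T)$ with the following properties. On $M\times[0,S]$, for each
$S<T$, the curvature is bounded and $g(t)$ is uniformly equivalent to
$g_0$. For each $t>0$, every covariant derivative of the curvature is
bounded. If $T<\infty$, the curvature is unbounded on $M\times[0,T)$.
There is also a smooth function $\rho\ge1$, comparable to $1+\rho_0$, with
bounded $g_0$-gradient and $g_0$-Hessian.

\item[(F2)] (The pointwise parabolic Schwarz inequality \cite{ST}; see
also \cite[\S2.2]{CL}.) The trace $\tau=g^\ijb(g_0)_\ijb$ satisfies
$\heat\log\tau\le B\tau$, where $B\ge0$ depends only on $n$ and the
curvature bound of $g_0$.

\item[(F3)] (Interior estimates \cite{SW}, in the form
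\cite[Theorem 2.2]{CLT}.) Let $\hat g$ be a complete K\"ahler metric whose
curvature and all its covariant derivatives are bounded. If a
K\"ahler--Ricci flow satisfies $N^{-1}\hat g\le g\le N\hat g$ on
$M\times[t-\delta,t]$, then
$|\hat\nabla^kg(t)|_{\hat g}\le C(k,\hat g,N,\delta)$ on $M$ for every $k$.
\end{enumerate}

From now on we assume the hypotheses of Theorem \ref{main}, and $g(t)$ is
the solution in (F1). Define
\[
f(t)=f_0-\log\frac{\omega_t^n}{\omega_0^n},\qquad
u(t)=-\int_0^tf(s)\,ds.
\]
Then $R_\ijb=f_\ijb$, so $\omega_t=\omega_0+\ddb u$, and $u$ solves the
parabolic Monge--Amp\`ere equation
\[
\frac{\p u}{\p t}=\log\frac{(\omega_0+\ddb u)^n}{\omega_0^n}-f_0,
\qquad u(0)=0.
\]
The definition of $f$ also gives
\begin{equation}\label{heat}
\heat f=0,\qquad dV_t=e^{f_0-f}\,dV_0 .
\end{equation}

The first lemma collects routine consequences of the maximum principle;
compare \cite{Cao,Chau,CT1,CL}.

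\begin{lem}\label{basic}
Let $0<S<T$. On $M\times[0,S]$:
\begin{enumerate}
\item[(i)] $|f|\le K$;
\item[(ii)] $|f|+|u|\le C_S\,\rho^{-2-\e}$, where $C_S$ may depend on $S$;
\item[(iii)] if $|u|\le U$, then $N^{-1}g_0\le g(t)\le Ng_0$, where $N$
depends only on $n,B,K,U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be smooth and bounded on $M\times[0,S]$, with $H\le c$ at $t=0$
and $\heat H\le0$ wherever $H>c$. Then $H\le c$. Indeed, for
$L>\sup|\Delta_t\rho|$ and $\delta>0$, the function $H-\delta(\rho+Lt)$
attains its maximum. It is a strict subsolution wherever it exceeds $c$,
so this maximum is at most $c$. Now let $\delta\to0$.

For (i), take $H=\pm f$ and $c=K$.

For (ii), note that $\sigma=\rho^{-2-\e}$ satisfies $|f_0|\le C\sigma$ and
$|\Delta_t\sigma|\le L'\sigma$ for some $C,L'$. Take
$H=\pm f-Ce^{L't}\sigma$ and $c=0$ to bound $f$, and integrate in time to
bound $u$.

For (iii), take $H=\log\tau-Au$ with $A=B+1$. Since $\Delta_tu=n-\tau$,
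(F2) and (i) give
\[
\heat H\le A(n+K)-\tau .
\]
We may therefore use $c=\log(A(n+K))+AU$, and we get
$\tau\le A(n+K)e^{2AU}$. This bounds the eigenvalues of $g(t)$ relative to
$g_0$ from below. Their product is $e^{f_0-f}\le e^{2K}$, so they are
bounded above as well.
\end{proof}

\begin{cor}\label{longtime}
We have $T=\infty$. If $u$ is bounded on $M\times[0,\infty)$, then the
metrics $g(t)$, $t\ge0$, are uniformly equivalent to $g_0$ and are bounded
in every $C^k$ norm on every compact set.
\end{cor}

\begin{proof}
Suppose that $u$ is bounded on $M\times[0,T)$. This is automatic if
$T<\infty$, because $|u|\le Kt$. Lemma \ref{basic}(iii) gives uniform
equivalence on $[0,T)$. Fix $\delta\in(0,T)$ and apply (F3) with
$\hat g=g(\delta)$. Each $\hat\nabla^kg$ is then bounded on
$M\times[\delta,T)$. In particular the curvature is bounded, so $T=\infty$
by (F1).
\end{proof}

Set $p_0=\max\{2,\,2n/(2+\e)\}$. Since $n\ge3$, we have $p_0<n$. The
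theorem rests on the next two lemmas.

\begin{lem}\label{Lp}
For $p>p_0$ and $0\le s\le t$,
\begin{equation}\label{monotone}
\|f(t)\|_p^p\le e^{4K}\|f(s)\|_p^p<\infty .
\end{equation}
Moreover,
\begin{equation}\label{dissipation}
\int_0^\infty\!\!\int_M|f|^{p-2}|\nabla f|_t^2\,dV_t\,dt<\infty .
\end{equation}
\end{lem}

\begin{lem}\label{stability}
Let $p_0<q<n$, and suppose that $g(s)\ge\lambda g_0$ for some $s\ge0$ and
$\lambda>0$. Then for all $t\ge s$,
\[
\sup_M|u(t)-u(s)|\le C\|f(s)\|_q^{q/n},
\]
where $C$ depends only on $n,q,K,C_2,\lambda$.
\end{lem}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p_0<r<q<n$. Lemma \ref{stability} with $s=0$ and $\lambda=1$ bounds
$u$ on $M\times[0,\infty)$. By Corollary \ref{longtime}, there is an $N$
with $N^{-1}g_0\le g(t)\le Ng_0$ for all $t$.

Apply \eqref{Sobolev} to $|f(t)|^{q/2}\in C^1\cap L^2$. The equivalence of
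the metrics and \eqref{dissipation} give
\[
\int_0^\infty\|f(t)\|_{q\kappa}^q\,dt
\le C\int_0^\infty\!\!\int_M|f|^{q-2}|\nabla f|_t^2\,dV_t\,dt<\infty .
\]
Hence $\|f(s_j)\|_{q\kappa}\to0$ for some $s_j\to\infty$. The norms
$\|f(s_j)\|_r$ are bounded by \eqref{monotone}, and $r<q<q\kappa$, so
H\"older's inequality gives $\|f(s_j)\|_q\to0$. By \eqref{monotone} again,
\begin{equation}\label{decay}
\lim_{t\to\infty}\|f(t)\|_q=0 .
\end{equation}
Lemma \ref{stability} applies at every time $s$ with $\lambda=N^{-1}$. With
\eqref{decay}, it shows that $u(t)$ is uniformly Cauchy as $t\to\infty$.
Call the limit $u_\infty$.

Thus $\omega_t\to\omega_\infty:=\omega_0+\ddb u_\infty$ as distributions.
By the $C^k$ bounds in Corollary \ref{longtime} and the Arzel\`a--Ascoli
theorem, $\omega_\infty$ is smooth and the convergence is in $C^\infty$ on
compact sets. As $\omega_\infty\ge N^{-1}\omega_0$, the limit is a
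complete K\"ahler metric. Finally, \eqref{heat} and \eqref{decay} give
$\omega_\infty^n=e^{f_0}\omega_0^n$, so it is Ricci flat by
\eqref{potential}.
\end{proof}

It remains to establish the two lemmas.

\begin{proof}[Proof of Lemma \ref{Lp}]
Since $p(2+\e)>2n$, summing (c) over dyadic annuli shows that
$\rho^{-2-\e}\in L^p$. By Lemma \ref{basic}(ii), $\|f(t)\|_p$ is bounded on
every finite time interval. Define
\[
\psi(z)=|z|^{p-2}z,\quad
\Phi(y)=\int_0^y\psi(z)e^{-z}\,dz,\quad
E(t)=\int_M\Phi(f(t))\,e^{f_0}dV_0 .
\]
For $|y|\le K$ we have $e^{-K}|y|^p\le p\,\Phi(y)\le e^K|y|^p$. Therefore
\begin{equation}\label{comparable}
e^{-2K}\|f(t)\|_p^p\le pE(t)\le e^{2K}\|f(t)\|_p^p .
\end{equation}
The factor $e^{-z}$ is chosen so that, by \eqref{heat},
\[
\p_t\big(\Phi(f)\big)\,e^{f_0}dV_0=\psi(f)\,\Delta_tf\,dV_t .
\]
Multiply by $\eta^2$, where $\eta=\eta_R$, and integrate by parts:
\begin{equation}\label{parts}
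\begin{split}
\frac d{dt}\int_M&\eta^2\Phi(f)\,e^{f_0}dV_0\\
&=-\int_M\Big(\eta^2\psi'(f)|\nabla f|_t^2
+2\eta\,\psi(f)\langle\nabla\eta,\nabla f\rangle_t\Big)dV_t\\
&\le-(p-2)\int_M\eta^2|f|^{p-2}|\nabla f|_t^2\,dV_t
+\int_M|f|^p|\nabla\eta|_t^2\,dV_t .
\end{split}
\end{equation}
The last integral is $O(R^{-2})$, uniformly on each finite time interval.
Integrating over $[t_1,t_2]$ and letting $R\to\infty$, we obtain by
monotone convergence
\[
E(t_2)+(p-2)\int_{t_1}^{t_2}\!\!\int_M|f|^{p-2}|\nabla f|_t^2\,dV_t\,dt
\le E(t_1).
\]
Both assertions follow from this and \eqref{comparable}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stability}]
Below, $C$ denotes positive constants depending only on
$n,q,K,C_2,\lambda$. Fix $t\ge s$ and any $m>\|f(s)\|_q^q$. The function
$v=u(t)-u(s)$ tends to zero at infinity by Lemma \ref{basic}(ii).
Factoring $\omega_t^n-\omega_s^n$ gives
\begin{equation}\label{linear}
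\ddb v\wedge\Theta=F\omega_0^n,\qquad
\Theta=\sum_{j=0}^{n-1}\omega_t^j\wedge\omega_s^{n-1-j},
\end{equation}
where $F=e^{f_0-f(t)}-e^{f_0-f(s)}$. We have $|F|\le e^{2K}|f(t)-f(s)|$.
Hence Lemma \ref{basic}(i) and \eqref{monotone} give
\begin{equation}\label{F}
\|F\|_\infty\le C,\qquad \|F\|_q\le Cm^{1/q}.
\end{equation}
We show that $\sup v\le Cm^{1/n}$. The same argument applies to the pair
$(-v,-F)$, which also satisfies \eqref{linear}. The lemma then follows on
letting $m$ decrease to $\|f(s)\|_q^q$.

We may assume $\sup v>0$. For $0<k<\sup v$, put
\[
w=(v-k)_+,\qquad \mu(k)=\int_{\{v>k\}}dV_0,\qquad I(k)=\int_Mw\,dV_0 .
\]
The function $w$ is Lipschitz with compact support. The form $\Theta$ is
closed, each of its terms is positive, and its first term is at least
$\lambda^{n-1}\omega_0^{n-1}$. So \eqref{Sobolev}, Stokes' theorem and
\eqref{linear} give
\[
\|w\|_{2\kappa}^2
\le C\int_M\sqrt{-1}\,\p w\wedge\bar\p w\wedge\Theta
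=-C\int_MwF\,\omega_0^n .
\]
Let $p$ be either $q$ or $\infty$. By H\"older's inequality on $\{v>k\}$,
the right side is at most
$C\|w\|_{2\kappa}\|F\|_p\,\mu^{\frac{n+1}{2n}-\frac1p}$. Consequently
\[
I\le\|w\|_{2\kappa}\,\mu^{\frac{n+1}{2n}}
\le C\|F\|_p\,\mu^{1+\frac1n-\frac1p}.
\]
Set $a=1+\frac1n$ and $b=1+\frac1n-\frac1q$. Then $0<b<1<a$, because
$q<n$. By \eqref{F}, the two choices of $p$ together give
\[
I\le C_*m^a\min\{(\mu/m)^a,(\mu/m)^b\},
\]
where $C_*$ depends only on $n,q,K,C_2,\lambda$.

Now $I(k)=\int_k^\infty\mu(l)\,dl$. So $y=I/(C_*m^a)$ is positive and
locally Lipschitz on $(0,\sup v)$, and for almost every $k$ in this
interval,
\[
-\frac{dy}{dk}=\frac{\mu}{C_*m^a}
\ge\frac{\max\{y^{1/a},y^{1/b}\}}{C_*m^{1/n}} .
\]
Separating variables bounds the length of the interval:
\[
\sup v\le C_*m^{1/n}
\Big(\int_0^1y^{-1/a}\,dy+\int_1^\infty y^{-1/b}\,dy\Big).
\]
Both integrals are finite, since $1/a<1<1/b$.
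\end{proof}

\begin{rem}
A small change covers $n=2$ as well. First, \eqref{monotone} remains true
for $1<p<2$ with $p(2+\e)>2n$. To see this, define $\Phi$ using
$\psi(z)=(z^2+\delta)^{p/2-1}z$, for which $\psi'>0$ and
$\psi^2/\psi'\le|z|^p/(p-1)$. The middle line of \eqref{parts} is then at
most $(p-1)^{-1}\int_M|f|^p|\nabla\eta|_t^2\,dV_t$. Integrate in time, let
$R\to\infty$, and then let $\delta\to0$. Next, the proof of Lemma
\ref{stability} is unchanged if we put $p_0=\max\{4/3,\,4/(2+\e)\}<2$.
Finally, in the proof of the theorem, use \eqref{dissipation} with $p=3$
and interpolate between $L^r$ and $L^{3\kappa}$.
\end{rem}

\end{document}
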